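\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theostar}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\modd}{mod}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ttau}{\widetilde{\tau}}
\newcommand{\tSigma}{\widetilde{\Sigma}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\tP}{\widetilde{\mathcal{P}}}
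\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\piorb}{\pi_1^{\rm orb}}
\newcommand{\pifree}{\pi_1^{\rm orb,free}}

\begin{document}

\title[Punctured cluster categories via the universal cover]{Indecomposable objects of the cluster category of a punctured surface via the universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Amiot and Plamondon's classification of the indecomposable objects in the cluster category of a marked surface with punctures and non-empty boundary.
The orbifold fundamental group acts on the tree dual to a triangulation of the universal cover.
We show by linear algebra that an indecomposable module over the Jacobian algebra amounts to a line in this tree and an indecomposable representation of its stabilizer.
The stabilizer is trivial, of order two, infinite cyclic or infinite dihedral, and this accounts for all the families in the classification.
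No earlier classification of modules over gentle or clannish algebras is used.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A triangulation $\tau$ of a marked surface $(\Sigma,\cM,\cP)$ determines a quiver $Q(\tau)$ \cite{FST} and a potential $S(\tau)$ \cite{LF,ABCP}, and hence a generalized cluster category $\cC_\tau$ \cite{Ami09}. When there are no punctures, Br\"ustle and Zhang \cite{BZ} parametrized the indecomposable objects of $\cC_\tau$ by curves, using the classification of string and band modules of Butler and Ringel \cite{BR}. In the presence of punctures, Qiu and Zhou \cite{QZ} attached objects to tagged curves. Amiot and Plamondon \cite{AP} then described all the indecomposable objects, by regarding the punctures as orbifold points of order two.

The purpose of this paper is to give a simpler proof of their theorem, which reads as follows. The notation is recalled in Section~\ref{sub:groupoid}.

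\begin{theostar}[Amiot--Plamondon]
Let $(\Sigma,\cM,\cP)$ be a marked surface with non-empty boundary, the set $\cP$ of punctures being possibly empty. Let $\tau$ be a triangulation in which every puncture is enclosed in a self-folded triangle, and in which no triangle is adjacent to two self-folded triangles. The isomorphism classes of indecomposable objects of $\cC_\tau$ are parametrized by the disjoint union of the sets
\begin{enumerate}
\item[(S1)] $\piorb(\Sigma,\cM;\cP')$,
\item[(S2)] $\big\{\{\gamma,\gamma^{-1}\}\mid \gamma\in\piorb(\Sigma,\cM),\ \gamma\neq\gamma^{-1}\big\}$, boundary segments being omitted,
\item[(B1)] $\big(\{[\gamma]\in\pifree(\Sigma)\mid[\gamma]\neq[\gamma^{-1}]\}\times k^*\big)/\!\sim$,
\item[(B2)] $\big(\{[\gamma]\in\pifree(\Sigma)\mid\gamma^2\neq1,\ [\gamma]=[\gamma^{-1}]\}\times(k^*\setminus\{\pm1\})\big)/\!\sim$,
\item[(B3)] $\{[\gamma]\in\pifree(\Sigma)\mid\gamma^2\neq1,\ [\gamma]=[\gamma^{-1}]\}\times(\bZ/2\bZ)^2$,
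\end{enumerate}
where $([\gamma],\lambda)\sim([\gamma^{-1}],\lambda^{-1})$.
\end{theostar}

The omission of boundary segments and the form of $\sim$ correct two small points in the printed statement; see Remark~\ref{rem:statement}.

The proof in \cite{AP} builds an unpunctured double cover and compares the two Ginzburg dg algebras through the skew group construction of \cite{RR}. It then imports the classification of \cite{BZ,BR} on the cover, and brings the curves back down by a case analysis in the fundamental groups. Amiot \cite{Ami21} followed the same route for derived categories of skew-gentle algebras. Another approach is to invoke Crawley-Boevey's classification of modules over clannish algebras \cite{CB89} and to translate words into curves; see \cite{QZ,Gei,GL}. Both approaches rest on a substantial classification theorem.

We work instead on the universal orbifold cover, where the classification can be proved directly. Modules over the Jacobian algebra become equivariant representations of a quiver drawn on a tree, and two short arguments classify them.
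\begin{itemize}
\item If the group action is forgotten, every representation is a direct sum of thin representations supported on lines. A summand is found by following one vector and one linear form through the triangles (Proposition~\ref{prop:decomp}).
\item The decomposition can be chosen equivariantly. The only obstruction lies in an extension whose kernel is a sum of two vector spaces over fields of Laurent series, and is therefore injective (Lemma~\ref{lem:split}).
\end{itemize}
The outcome is a single statement (Corollary~\ref{cor:uniform}): an indecomposable object is a curve in the universal cover with an indecomposable representation of its stabilizer. The stabilizers $\bZ/2\bZ$, $1$ and $\bZ$ give (S1), (S2) and (B1), and the infinite dihedral group gives (B2) and (B3). Apart from textbook material, the only result we quote is the standard passage from a cluster category to modules over its Jacobian algebra (Theorem~\ref{thm:cluster}), which the other approaches also need. In particular the unpunctured case is proved along the way. The results of \cite{AP} on dg algebras and triangle functors are neither used nor reproved.

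Several of the ideas are classical. Classifying modules by periodic lines in a Galois covering and representations of their stabilizers is the method of Dowbor and Skowro\'nski \cite{DS}, who treated free actions and applied it to special biserial algebras. This is the closest precedent for our argument; here the action on the quiver is not free, and we give direct proofs of what is needed. The chains of subspaces of Section~\ref{sec:lines} and the multiplicity functors of Section~\ref{sec:equiv} come from the functorial filtration method \cite{GP,Rin75,BR}, and Lemma~\ref{lem:split} takes the place of its splitting lemma for linear relations. Decompositions like Proposition~\ref{prop:decomp} are known in much greater generality \cite{CB18}; see also \cite{Rin13} for an elementary treatment of type $A_n$. The role of the infinite dihedral group is already visible in \cite{CB89} and is explicit in \cite{Gei}.

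\medskip

Section~\ref{sec:cover} introduces the universal cover and rewrites modules as equivariant representations. Sections~\ref{sec:lines} and~\ref{sec:equiv} classify representations, first without and then with the group action. The theorem is deduced in Section~\ref{sec:curves}, and Section~\ref{sec:examples} contains two examples.

\subsection*{Conventions}
As in \cite{AP}, the field $k$ is algebraically closed of characteristic different from $2$, and $\Sigma$ is compact, connected and oriented, with a point of $\cM\subset\partial\Sigma$ on each boundary component. The small surfaces excluded in \cite{FST} are excluded here too. Arrows are drawn in the direction in which they act on modules, and are composed like maps. When a group $G$ acts, $G_x$ denotes the stabilizer of $x$.

\section{The universal cover}\label{sec:cover}

\subsection{The orbifold fundamental groupoid}\label{sub:groupoid}

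For $E\subset\Sigma\setminus\cP$, the groupoid $\piorb(\Sigma,E)$ is obtained from $\pi_1(\Sigma\setminus\cP,E)$ by declaring that a loop going twice around a puncture is trivial. Let $G$ be the corresponding group at a base point. Then $\pifree(\Sigma)$ is the set of conjugacy classes $[\gamma]$ of $G$. For each puncture $P$, fix a point $P'\neq P$ inside the self-folded triangle around $P$, and let $\cP'$ be the set of these points. The set of orbifold homotopy classes of paths from $\cM$ to $\cP'$ is denoted by $\piorb(\Sigma,\cM;\cP')$.

Since $\partial\Sigma\neq\emptyset$, the group $\pi_1(\Sigma\setminus\cP)$ is free on a basis containing one loop around each puncture. These loops therefore have order exactly two in $G$. Take the Galois covering of $\Sigma\setminus\cP$ with group $G$ and fill in the points above the punctures. The resulting oriented surface $\tSigma$ is simply connected, because filling in kills the lifts of the squared loops, which normally generate the fundamental group of the covering. (In \cite{AP} the symbol $\tSigma$ denotes a double cover.)

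Write $\widetilde E$ for the preimage in $\tSigma$ of $E\subset\Sigma$. The group $G$ acts freely outside $\tP$, and the stabilizer of a point of $\tP$ is generated by a half-turn. For $E,E'\subset\Sigma\setminus\cP$, lifting paths gives a bijection
\begin{equation}\label{eq:lift}
\{\text{orbifold homotopy classes of paths from $E$ to $E'$}\}\ \longleftrightarrow\ (\widetilde E\times\widetilde{E'})/G ,
\end{equation}
under which inverting a path exchanges the two factors.

\subsection{The dual tree}

Call the folded side of a self-folded triangle a \emph{radius}, and let $\tau^\circ$ be obtained from $\tau$ by erasing the loop around each radius. Each self-folded triangle then merges with its neighbour. We regard the union as a triangle of $\tau^\circ$, one side of which runs along the radius and back. In $\tSigma$, the two lifts of a radius that meet at a point of $\tP$ form a single arc. Thus $\tau^\circ$ lifts to a triangulation $\ttau$ of $\tSigma$, whose set of vertices $\tM$ lies on the boundary. The number of arcs at a vertex is bounded.

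The group $G$ acts freely on the vertices and on the triangles, and $\ttau/G=\tau^\circ$. The stabilizer of an arc has order two if the arc passes through a point of $\tP$, and is trivial otherwise.

Since $\tSigma$ is simply connected, every arc separates it. So the dual graph $\cT$, whose vertices are the triangles and whose edges are the arcs of $\ttau$, is a countable tree. Attaching one triangle at a time, we see that every finite subtree is dual to a triangulated polygon in $\tSigma$.

\begin{definition}
A \emph{line} is a connected subgraph $L$ of $\cT$ with at least one edge and no vertex of valency three. It may be finite, or infinite in one or both directions. We write $x\in L$ if the arc $x$ is an edge of $L$. A \emph{chord} is an unordered pair of distinct points of $\tM$ which are not the two ends of a boundary segment.
\end{definition}

\begin{lemma}\label{lem:tree}
\begin{enumerate}
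\item The set of chords is in $G$-equivariant bijection with the disjoint union of $\ttau$ and the set of finite lines.
\item The stabilizer $G_L$ of a line $L$ acts faithfully on $L$.
\item An element of order two of $G$ is the half-turn about a unique point of $\tP$.
\item If $\gamma\in G$ and $\gamma^2\neq1$, there is a unique two-sided infinite line on which $\gamma$ acts by a non-trivial translation. We call it the \emph{axis} of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a triangulated polygon, a diagonal either belongs to the triangulation or crosses a sequence of arcs forming a line. Each line comes from exactly one diagonal, which joins the vertices of its two end triangles opposite to its end edges. Apply this to polygons exhausting $\tSigma$.

(2) The group $G$ acts freely on the vertices of $\cT$.

(3) An involution $s$ reverses the path from a vertex $\Delta$ of $\cT$ to $s\Delta$. As it fixes no vertex, it inverts the middle edge. It preserves no other edge, for it would fix the vertices between the two. The claim follows from the description of the stabilizers of arcs.

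(4) Since $\gamma^2$ fixes no vertex, $\gamma$ neither fixes a vertex nor inverts an edge. Such an automorphism of a tree translates a unique two-sided infinite line \cite[I.6.4]{Ser}.
\end{proof}

\subsection{Modules as equivariant representations}

We recall the quiver with potential of $\tau$, as given in \cite[Section 3.1]{AP}. For $x\in\tau^\circ$, let $I(x)\subset\tau$ consist of $x$ and the loop around it if $x$ is a radius, and of $x$ alone otherwise. The vertices of $Q(\tau)$ are the elements of the sets $I(x)$. Every angle $a\colon x\to y$ between two arcs in a triangle of $\tau^\circ$, oriented by means of the orientation of $\Sigma$, gives one arrow $a_{ji}\colon i\to j$ for each $i\in I(x)$ and $j\in I(y)$. The potential is
\begin{equation}\label{eq:potential}
S(\tau)=\sum_{\Delta}\ \sum_{i,j,l}c_{il}\,b_{lj}\,a_{ji},
\end{equation}
where $\Delta$ runs over the triangles of $\tau^\circ$ with no side on the boundary, and $a,b,c$ are the successive angles of $\Delta$. The second hypothesis on $\tau$ in the theorem serves only to quote this formula. Let $J$ be the Jacobian algebra.

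Let $\tQ$ be the quiver whose vertices are the arcs of $\ttau$ and whose arrows are the angles between them, oriented in the same way. By a \emph{representation} of $\tQ$ we always mean one in which each space $M_x$ is finite-dimensional and the composite of two successive arrows of the same triangle is zero. Put $M_x=0$ if $x$ is a boundary segment. Every triangle then gives maps
\begin{equation}\label{eq:triangle}
M_x\xrightarrow{\ a\ }M_y\xrightarrow{\ b\ }M_z\xrightarrow{\ c\ }M_x,\qquad ba=0,\quad cb=0,\quad ac=0 .
\end{equation}
An \emph{equivariant representation} is a representation together with an action of $G$ on $\bigoplus_xM_x$ which sends $M_x$ to $M_{gx}$ and is compatible with the arrows.

\begin{proposition}\label{prop:equiv}
The algebra $J$ is finite-dimensional, and $\modd J$ is equivalent to the category of equivariant representations of $\tQ$.
\end{proposition}

\begin{proof}
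For the moment allow vector spaces of any dimension. Given a representation of $Q(\tau)$, put $M_x=\bigoplus_{i\in I(x)}M_i$, and view each angle $a$ as the block matrix $(a_{ji})$. The cyclic derivatives of \eqref{eq:potential} are the entries of the matrices $ba$, $cb$ and $ac$. Since $\operatorname{char}k\neq2$, a decomposition of $M_x$ into two labelled summands is the same as an action of $\bZ/2\bZ$. So a representation of $Q(\tau)$ annihilated by the cyclic derivatives consists of
\begin{itemize}
\item a space $M_x$ for each $x\in\tau^\circ$, with an action of $\bZ/2\bZ$ if $x$ is a radius;
\item a linear map for each angle, subject only to \eqref{eq:triangle}.
\end{itemize}

Choose a lift $\hat x$ of each arc and a lift $\hat\Delta$ of each triangle of $\tau^\circ$. For each arc which is a side of some $\hat\Delta$, choose an element of $G$ carrying the appropriate $\hat x$ onto it. An equivariant representation then yields data as above: the $G_{\hat x}$-modules $M_{\hat x}$, and the maps at the angles of the $\hat\Delta$. Conversely, given such data, place $kG\otimes_{kG_{\hat x}}M_x$ on the orbit of $\hat x$. The given maps define maps at the angles of the $\hat\Delta$. These extend uniquely to an equivariant family, because $G$ acts freely on the triangles. The two constructions are functorial and quasi-inverse.

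Under this equivalence, a path of length $n$ in $Q(\tau)$ acts as a linear combination of paths of length $n$ in $\tQ$, each followed by an element of $G$. A path in $\tQ$ with no two successive arrows in one triangle turns around a single boundary vertex, so its length is bounded. Hence all sufficiently long paths of $Q(\tau)$ act by zero. Applying this to the regular representation, we find that they lie in the ideal generated by the cyclic derivatives. So completion has no effect, and $J$ is the finite-dimensional quotient of the path algebra by this ideal. It remains to restrict the equivalence to finite-dimensional spaces.
\end{proof}

\section{Representations of the covering quiver}\label{sec:lines}

The group $G$ plays no part in this section.

\subsection{Line representations}

For a line $L$, let $k_L$ be the representation with $k$ at each edge of $L$, zero at the other arcs, and the identity on each arrow between two edges of $L$. The relations hold because $L$ contains at most two sides of any triangle.

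\begin{lemma}\label{lem:brick}
We have $\End(k_L)=k$. If $L'\neq L$, every composite $k_L\to k_{L'}\to k_L$ is zero.
\end{lemma}

\begin{proof}
Successive edges of $L$ are joined by an arrow acting as the identity, so an endomorphism is a scalar. In particular $k_{L'}$ is indecomposable. A non-zero composite would make $k_L$ a direct summand of $k_{L'}$, forcing $L=L'$.
\end{proof}

\subsection{Decomposition into lines}

\begin{proposition}\label{prop:decomp}
Every representation $M$ of $\tQ$ is a direct sum of representations of the form $k_L$.
\end{proposition}

\begin{proof}
It suffices to show that if $M_x\neq0$, then $M$ has a direct summand $k_L$ with $x\in L$. Indeed, enumerate the arcs, and split off finitely many such summands until the complement vanishes at the first arc, then at the second, and so on. At each arc the process stops after finitely many steps, so $M$ is the direct sum of the summands obtained.

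\emph{Step 1: chains.} Let an arc $x$ be a side of a triangle $\Delta$, with the notation of \eqref{eq:triangle}. Let $\Delta_y$ and $\Delta_z$ be the triangles on the other side of $y$ and $z$. Define sets of subspaces of $M_x$ by $\cF_0(x,\Delta)=\{0,M_x\}$ and
\[
\cF_{n+1}(x,\Delta)=\{0,M_x\}\cup\{cU\mid U\in\cF_n(z,\Delta_z)\}\cup\{a^{-1}U\mid U\in\cF_n(y,\Delta_y)\}.
\]
For a boundary segment, the corresponding set is understood to be $\{0\}$. By induction, these sets increase with $n$, and they are totally ordered by inclusion because $\operatorname{Im}c\subset\ker a$. Their union $\cF(x,\Delta)$ is therefore a finite chain of subspaces. It contains $c\,\cF(z,\Delta_z)$ and $a^{-1}\cF(y,\Delta_y)$.

Say that a pair $(v,\xi)\in M_x\times M_x^*$ is \emph{adapted} to a chain if $\xi(v)=1$ and every member of the chain either contains $v$ or is annihilated by $\xi$.

\emph{Step 2: crossing a triangle.} Let $(v,\xi)$ be adapted to $\cF(x,\Delta)$.
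\begin{enumerate}
\item[(i)] Suppose that $av\neq0$. Let $W$ be the largest member of $\cF(y,\Delta_y)$ not containing $av$. Then $v\notin a^{-1}W$, so $\xi(a^{-1}W)=0$. Hence there is $\eta\in M_y^*$ with $\eta a=\xi$ and $\eta(W)=0$. We pass to $y$ with the pair $(av,\eta)$, which is adapted to $\cF(y,\Delta_y)$. Note that $b(av)=0$ and $\xi c=\eta ac=0$.
\item[(ii)] Suppose that $\xi c\neq0$. Let $W$ be the smallest member of $\cF(z,\Delta_z)$ not annihilated by $\xi c$. Then $\xi(cW)\neq0$, so $v=cw$ for some $w\in W$. We pass to $z$ with the pair $(w,\xi c)$, which is adapted to $\cF(z,\Delta_z)$. Note that $(\xi c)b=0$ and $av=acw=0$.
\item[(iii)] If $av=0$ and $\xi c=0$, we stop.
\end{enumerate}
Exactly one of the three cases occurs.

\emph{Step 3: the summand.} Suppose that $M_x\neq0$, and let $\Delta$ and $\Delta'$ be the triangles adjacent to $x$. Choose $v\neq0$ in the smallest non-zero member of $\cF(x,\Delta)$. Then choose $\xi$ with $\xi(v)=1$ which annihilates the largest member of $\cF(x,\Delta')$ not containing $v$. This pair is adapted to both chains.

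Apply Step 2 repeatedly, in both directions from $x$. Since $\cT$ is a tree, no triangle is visited twice. We obtain a line $L$ through $x$, with a pair $(v_u,\xi_u)$ at each edge $u\in L$. Put $v_u=0$ and $\xi_u=0$ for $u\notin L$. The identities in Step 2 say that, for every arrow $\alpha\colon u\to u'$,
\[
\alpha v_u=v_{u'}\quad\text{if }u\in L,\qquad\text{and}\qquad\xi_{u'}\alpha=\xi_u\quad\text{if }u'\in L .
\]
Thus the vectors define a morphism $k_L\to M$ and the linear forms define a morphism $M\to k_L$. Their composite is the identity of $k_L$.
\end{proof}

\section{Equivariant representations}\label{sec:equiv}

In this section, $\Hom$ refers to morphisms of representations of $\tQ$, not necessarily equivariant.

\subsection{Multiplicity spaces}

For a line $L$ and a representation $M$, put
\begin{align*}
R_L(M)&=\{f\in\Hom(k_L,M)\mid pf=0\text{ for all }p\in\Hom(M,k_L)\},\\
V_L(M)&=\Hom(k_L,M)/R_L(M).
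\end{align*}
These are additive functors of $M$. By Proposition~\ref{prop:decomp}, we may write
\begin{equation}\label{eq:decomp}
M=\bigoplus_{L}k_{L}\otimes B_{L}
\end{equation}
with finite-dimensional spaces $B_L$. Only finitely many summands are non-zero at any given arc. So a morphism $k_L\to M$ is an arbitrary family of components $k_L\to k_{L'}\otimes B_{L'}$. By Lemma~\ref{lem:brick}, it lies in $R_L(M)$ if and only if its component for $L'=L$ vanishes. Hence $V_L(M)\cong B_L$.

\begin{lemma}\label{lem:iso}
If $\phi\colon N\to M$ is such that $V_L(\phi)$ is bijective for every line $L$, then $\phi$ is an isomorphism.
\end{lemma}

\begin{proof}
Decompose $M$ and $N$ as in \eqref{eq:decomp}. The diagonal blocks of $\phi$ are the isomorphisms $1\otimes V_L(\phi)$. Using them to identify $N$ with $M$, we get $\phi=1+r$, where $r$ has zero diagonal blocks. Fix an arc $x$, and let $d$ be the number of lines $L$ through $x$ with $B_L\neq0$. Then $r_x^d$ is a sum of composites of blocks along sequences $L_0,\dots,L_d$ of such lines, with $L_i\neq L_{i+1}$. Each sequence has a repetition, so each composite is zero by Lemma~\ref{lem:brick}. Thus $r_x$ is nilpotent and $\phi_x$ is invertible.
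\end{proof}

An element $g\in G$ maps $k_L$ to $k_{gL}$, acting as the identity of $k$ from $x$ to $gx$. If $M$ is equivariant, $f\mapsto gfg^{-1}$ therefore induces an isomorphism $V_L(M)\to V_{gL}(M)$. In particular, $\Hom(k_L,M)$, $R_L(M)$ and $V_L(M)$ are $G_L$-modules.

\begin{lemma}\label{lem:periodic}
For a line $L$, the following conditions are equivalent:
\begin{enumerate}
\item every arc lies on only finitely many lines of the orbit $GL$;
\item $L$ is finite, or is the axis of an element of $G$.
\end{enumerate}
They hold whenever $V_L(M)\neq0$ for some equivariant $M$.
\end{lemma}

\begin{proof}
Consider the pairs $(L',x)$ with $L'\in GL$ and $x\in L'$. There are finitely many orbits of arcs, and arcs have finite stabilizers. So (1) means that these pairs form finitely many $G$-orbits, that is, that $G_L$ has finitely many orbits on the edges of $L$. This is true for a finite line. It is false for a one-sided infinite line, which has no non-trivial automorphism. For a two-sided infinite line, it is true exactly when $G_L$ contains a non-trivial translation.

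If $M$ is equivariant and $V_L(M)\neq0$, all the $k_{gL}$ occur in \eqref{eq:decomp}. Then (1) holds because the spaces $M_x$ are finite-dimensional.
\end{proof}

We call such lines \emph{admissible}. By Lemma~\ref{lem:tree}(2), the stabilizer of a finite line has order at most two. The stabilizer of an axis is either an infinite cyclic group $\langle\delta\rangle$ of translations, or an infinite dihedral group
\[
D_\infty=\langle\delta,s\mid s^2=1,\ s\delta s=\delta^{-1}\rangle .
\]

\subsection{The splitting lemma}

\begin{lemma}\label{lem:split}
Let $M$ be equivariant and let $L$ be admissible. The projection $\Hom(k_L,M)\to V_L(M)$ has a $G_L$-linear section.
\end{lemma}

\begin{proof}
If $G_L$ is finite, this is Maschke's theorem. Otherwise $L$ is an axis, and $\langle\delta\rangle$ has index at most two in $G_L$. By averaging, it suffices to find a $k[\delta^{\pm1}]$-linear section. A divisible module over a principal ideal domain is injective, so it is enough to show that $R_L(M)$ is divisible.

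Number the edges of $L$ consecutively as $x_n$, $n\in\bZ$, so that $\delta$ increases the indices. Let $R_+$ be the space of morphisms $k_L\to M$ that vanish at $x_n$ for $n\ll0$, and let $R_-$ be the space of those that vanish at $x_n$ for $n\gg0$. We claim that
\[
R_L(M)=R_++R_- .
\]
If $f\in R_\pm$, any composite $pf\in\End(k_L)$ is a scalar which vanishes at some edge. So $R_\pm\subset R_L(M)$. Conversely, let $f\in R_L(M)$. Its component in $k_{L'}\otimes B_{L'}$, for $L'\neq L$, is supported on $L\cap L'$, which is a proper interval of $L$. The components whose interval lies entirely to the right of $x_0$ add up to an element of $R_+$, and those whose interval lies entirely to its left add up to an element of $R_-$. The remaining non-zero components have $x_0\in L'$, so there are finitely many of them. Each lies in $R_+$ or $R_-$, since a proper interval is bounded on one side. This proves the claim.

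For $f\in R_+$, any series $\sum_{n\geq n_0}\lambda_n\,\delta^n\cdot f$ is a finite sum at each edge, and defines an element of $R_+$. So the action of $k[\delta^{\pm1}]$ on $R_+$ extends to the field $k((\delta))$. Likewise $R_-$ is a vector space over $k((\delta^{-1}))$. Both are therefore divisible, and so is their sum.
\end{proof}

\subsection{The classification}

For an admissible line $L$ and a finite-dimensional $G_L$-module $V$, define
\[
X(L,V)=kG\otimes_{kG_L}(k_L\otimes V),
\]
where $G_L$ acts diagonally on $k_L\otimes V$. The underlying representation is $\bigoplus_{g\in G/G_L}k_{gL}\otimes V$, which is finite-dimensional at each arc by Lemma~\ref{lem:periodic}. So $X(L,V)$ is an equivariant representation, and
\begin{equation}\label{eq:VX}
V_L(X(L,V))\cong V\ \text{ as $G_L$-modules},\qquad V_{L'}(X(L,V))=0\ \text{ for }L'\notin GL.
\end{equation}
The group $G$ acts on pairs $(L,V)$, with $V$ taken up to isomorphism, by translating $L$ and conjugating $V$.

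\begin{theorem}\label{thm:modules}
The assignment $(L,V)\mapsto X(L,V)$ induces a bijection from the set of $G$-orbits of pairs $(L,V)$, where $L$ is an admissible line and $V$ is an indecomposable finite-dimensional $G_L$-module, to the set of isomorphism classes of indecomposable equivariant representations of $\tQ$.
\end{theorem}

\begin{proof}
Let $\cL$ be a set of representatives of the orbits of admissible lines, and let $M$ be equivariant. For $L\in\cL$, the section of Lemma~\ref{lem:split} gives a $G_L$-equivariant morphism $k_L\otimes V_L(M)\to M$. By induction from $G_L$ to $G$, we obtain an equivariant morphism
\[
\phi\colon\bigoplus_{L\in\cL}X(L,V_L(M))\longrightarrow M .
\]
By Lemma~\ref{lem:periodic}, every $k_{L'}$ has the same multiplicity on both sides, so the source is finite-dimensional at each arc. The map $V_L(\phi)$ is bijective for $L\in\cL$ by construction, and hence for all admissible $L$ by equivariance. For the other lines, it is a map between zero spaces. By Lemma~\ref{lem:iso}, $\phi$ is an isomorphism.

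In particular, an indecomposable $M$ is isomorphic to some $X(L,V)$ with $L\in\cL$ and $V$ indecomposable. By \eqref{eq:VX}, the pair $(L,V)$ is determined by $M$. Conversely, suppose that $V$ is indecomposable and that $X(L,V)=M'\oplus M''$ equivariantly. Then $V_L$ vanishes on one of the two summands. All the multiplicity spaces of that summand vanish, so it is zero.
\end{proof}

\section{Indecomposable objects of $\cC_\tau$ in terms of curves}\label{sec:curves}

\subsection{From modules to objects}

We use the following standard result; see \cite[Section 3]{Ami09}, \cite[Appendix]{KY} and \cite[Section 2.1]{KR}.

\begin{theorem}\label{thm:cluster}
Let $(Q,S)$ be a quiver with potential whose Jacobian algebra $J$ is finite-dimensional. Its cluster category $\cC$ is Hom-finite and Krull--Schmidt, and has a cluster-tilting object $T=\bigoplus_{i\in Q_0}T_i$ with endomorphism algebra $J$. The functor $\Hom_{\cC}(T[-1],-)$ induces an equivalence $\cC/(T)\to\modd J$. In particular, the indecomposable objects of $\cC$ are the $T_i$, together with one object for each indecomposable $J$-module.
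\end{theorem}

\begin{corollary}\label{cor:uniform}
The isomorphism classes of indecomposable objects of $\cC_\tau$ are in bijection with the $G$-orbits of pairs $(L,V)$, where $L$ is a chord or an axis and $V$ is an indecomposable finite-dimensional $G_L$-module.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:equiv} and Theorem~\ref{thm:modules}, the indecomposable $J$-modules correspond to the orbits of pairs in which $L$ is a finite line or an axis. The vertices of $Q(\tau)$, and so the $T_i$, correspond to the orbits of pairs formed by an arc of $\ttau$ and a character of its stabilizer. Now apply Theorem~\ref{thm:cluster} and Lemma~\ref{lem:tree}(1).
\end{proof}

To prove the theorem of the introduction, it remains to list these orbits.

\subsection{Strings}

\begin{proposition}\label{prop:strings}
The orbits of pairs $(L,V)$ in which $L$ is a chord are parametrized by {\rm(S1)} and {\rm(S2)}.
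\end{proposition}

\begin{proof}
By \eqref{eq:lift}, the orbits of unordered pairs $\{m,m'\}$ of distinct points of $\tM$ correspond to the sets $\{\gamma,\gamma^{-1}\}$, where $\gamma\in\piorb(\Sigma,\cM)$ is not an identity. Since $G$ acts freely on $\tM$, the stabilizer of $\{m,m'\}$ has order at most two. It is non-trivial exactly when some element exchanges $m$ and $m'$, that is, when $\gamma=\gamma^{-1}$. A boundary segment lies in a single triangle, so its stabilizer is trivial. The trivial group has one indecomposable module, so the chords with trivial stabilizer contribute (S2).

By Lemma~\ref{lem:tree}(3), the other chords are the pairs $\{m,sm\}$, where $m\in\tM$ and $s$ is the half-turn about a point $p\in\tP$. The chord determines $s$, hence $p$, and $(sm,p)=s(m,p)$. So the orbits of these chords form the set $(\tM\times\tP)/G$. Each of them contributes two objects, one for each character of $\langle s\rangle$.

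On the other hand, each $p\in\tP$ has two lifts of a point of $\cP'$ next to it, exchanged by the half-turn. This defines an equivariant two-to-one map $\widetilde{\cP'}\to\tP$. As $G$ acts freely on $\tM$, the induced map
\[
\piorb(\Sigma,\cM;\cP')=(\tM\times\widetilde{\cP'})/G\longrightarrow(\tM\times\tP)/G
\]
is also two-to-one. Matching the two elements of each fibre with the two characters, which is a choice of tagging, we obtain (S1).
\end{proof}

\subsection{Bands}

For $n\geq1$ and $\lambda\in k^*$, put $W_n(\lambda)=k[\delta]/(\delta-\lambda)^n$. These are the indecomposable finite-dimensional modules over the infinite cyclic group $\langle\delta\rangle$. The next lemma is well known (see the appendix of \cite{Gei}); we include a proof.

\begin{lemma}\label{lem:dihedral}
Up to isomorphism, the indecomposable finite-dimensional $D_\infty$-modules are
\begin{enumerate}
\item the induced modules $\Ind_{\langle\delta\rangle}^{D_\infty}W_n(\lambda)$ with $\lambda\neq\pm1$, the only isomorphisms among them being those given by $\lambda\leftrightarrow\lambda^{-1}$;
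\item for each $n\geq1$, four modules of dimension $n$, namely two extensions to $D_\infty$ of each of $W_n(1)$ and $W_n(-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V^\lambda$ denote the generalized $\lambda$-eigenspace of $\delta$ in a module $V$. Then $sV^\lambda=V^{\lambda^{-1}}$, so an indecomposable $V$ equals $V^\lambda+V^{\lambda^{-1}}$ for some $\lambda$. If $\lambda\neq\pm1$, the functors $V\mapsto V^\lambda$ and $\Ind$ are inverse equivalences between modules of this form and $\langle\delta\rangle$-modules with the single eigenvalue $\lambda$. This gives (1).

If $\lambda=\pm1$, put $\nu=(\delta-\lambda)(\delta+\lambda)^{-1}$. This operator is nilpotent, we have $\delta=\lambda(1+\nu)(1-\nu)^{-1}$, and the relation $s\delta s=\delta^{-1}$ becomes $s\nu s=-\nu$. Let $n$ be the nilpotency index of $\nu$, and choose an eigenvector $v$ of $s$ with $\nu^{n-1}v\neq0$. The subspace $k[\nu]v$ is stable under $s$. It is free, hence injective, over $k[\nu]/(\nu^n)$. Averaging a $k[\nu]$-linear projection onto it with its conjugate by $s$ shows that it is a direct summand of $V$. So $V=k[\nu]v$, and $V$ is determined by $n$, $\lambda$ and the sign by which $s$ acts on $V/\nu V$. Conversely, any such data define a module, which is indecomposable because $\delta$ has a single Jordan block. This gives (2).
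\end{proof}

\begin{proposition}\label{prop:bands}
The orbits of pairs $(L,V)$ in which $L$ is an axis are parametrized by {\rm(B1)}, {\rm(B2)} and {\rm(B3)}.
\end{proposition}

\begin{proof}
Let $\gamma\in G$ satisfy $\gamma^2\neq1$, which is automatic if $[\gamma]\neq[\gamma^{-1}]$, and let $L$ be its axis. We can write uniquely $\gamma=\delta^n$, where $n\geq1$ and $\delta$ generates the translation subgroup of $G_L$. An element conjugating $\gamma$ to $\gamma^{-1}$ preserves $L$ and reverses it. Hence $[\gamma]=[\gamma^{-1}]$ if and only if $G_L$ is dihedral.

Consider the assignment
\[
(\gamma,\lambda)\longmapsto\big(L,\ \Ind_{\langle\delta\rangle}^{G_L}W_n(\lambda)\big),
\]
defined for $\lambda\in k^*$ if $G_L$ is cyclic, and for $\lambda\in k^*\setminus\{\pm1\}$ if $G_L$ is dihedral. It is $G$-equivariant, where $G$ acts on $\gamma$ by conjugation. Its image consists of all the pairs $(L,V)$ with $L$ an axis, except those of Lemma~\ref{lem:dihedral}(2). Replacing the generator $\delta$ by $\delta^{-1}$ inverts the eigenvalue, so its fibres are the sets $\{(\gamma,\lambda),(\gamma^{-1},\lambda^{-1})\}$. Passing to $G$-orbits gives (B1) in the cyclic case and (B2) in the dihedral case.

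Finally, choose one axis $L$ in each orbit with dihedral stabilizer, and generators $\delta,s$ of $G_L$ as above. As $L$ and $n\geq1$ vary, $[\delta^n]$ runs exactly once through the classes with $\gamma^2\neq1$ and $[\gamma]=[\gamma^{-1}]$. To $[\delta^n]$ we attach the four modules of dimension $n$ in Lemma~\ref{lem:dihedral}(2), labelled by their two signs. This gives (B3).
\end{proof}

Corollary~\ref{cor:uniform} and Propositions~\ref{prop:strings} and~\ref{prop:bands} together prove the theorem of the introduction.

\begin{remark}\label{rem:statement}
Our statement differs in two details from the one printed in the introduction of the arXiv version of \cite{AP}.
\begin{enumerate}
\item Boundary segments are not explicitly removed from (S2) there. They stand for the zero object and have to be discarded, as they are in \cite{BZ}. For an unpunctured square, (S2) would otherwise have six elements, while $\cC_\tau$ has two indecomposable objects.
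\item The relation is printed there as $([\gamma],\lambda)\sim([\gamma^{-1}],\lambda)$. The relation that describes isomorphisms is the one with $\lambda^{-1}$, as in \cite[Section 4.2]{AP} and \cite{Ami21}. The printed version also follows from ours as a bijection of sets: for either relation, the fibre of (B1) or (B2) over a given $\{[\gamma],[\gamma^{-1}]\}$ has the cardinality of $k$.
\end{enumerate}
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{The disc with one puncture}

Suppose that there are $n\geq2$ marked points on the boundary. Then $G=\bZ/2\bZ$ acts on a $2n$-gon by a half-turn, and there are no axes. The $n$ diameters have stabilizer $G$ and give $2n$ objects. The other diagonals form $n(n-2)$ free orbits. The total is $n^2$, the number of indecomposable objects of the cluster category of type $D_n$.

\subsection{The disc with two punctures}

Take the triangulation of the twice-punctured digon used in \cite[Section 6.1]{AP}, whose quiver is of type $\widetilde D_4$. Here $\tSigma$ is an infinite strip, $G=D_\infty$, and the whole tree $\cT$ is the only axis. The band objects are thus indexed by the indecomposable $D_\infty$-modules. For $n=1$, Lemma~\ref{lem:dihedral} gives a family of two-dimensional modules indexed by $\{\lambda,\lambda^{-1}\}$ with $\lambda\neq\pm1$, and four characters. This agrees with the computation in \cite{AP}, where the four exceptional objects are matched with the four taggings of the arc joining the punctures.

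\end{document}
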